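\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\tr}{tr}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\title{The Floquet discriminant and the stability of\\ Lagrange's elliptic solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the linear stability diagram of Lagrange's equilateral solutions of the planar three-body problem, for all masses and all eccentricities. Hamiltonian symmetry reduces the problem to locating a Floquet discriminant in the plane. We prove that the two pairs of Floquet multipliers collide exactly on an explicit algebraic curve, that the two period-doubling curves never meet at positive eccentricity, and that one of them touches the algebraic curve at exactly one point. This answers questions left open by the index theory of Hu, Long and Sun, and establishes the structure of the diagram computed by Danby in 1964. The proofs require neither a small parameter nor numerical computation.
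\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

We study the linear stability of Lagrange's solutions of the planar three-body problem. In these solutions the masses $m_1,m_2,m_3>0$ form an equilateral triangle at all times, and each travels on a Kepler ellipse of eccentricity $e\in[0,1)$. Once the center of mass and the Keplerian part of the motion are removed \cite{MS,Roberts}, the linearized equations take the form
\begin{equation}\label{eqn:main}
x''-2y'=\frac{3(1+\gamma)}{2W}\,x,\qquad y''+2x'=\frac{3(1-\gamma)}{2W}\,y,\qquad W=1+e\cos\theta .
\end{equation}
The prime denotes differentiation with respect to the true anomaly $\theta$, and
\[
\gamma=\sqrt{1-\beta/9},\qquad \beta=\frac{27(m_1m_2+m_2m_3+m_3m_1)}{(m_1+m_2+m_3)^2}\in(0,9].
\]
The same equations govern the triangular points of the elliptic restricted problem with mass ratio $\nu$, for which $\beta=27\nu(1-\nu)$.

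Let $\mathbf M=\mathbf M(\beta,e)$ denote the {\em monodromy matrix} of \eqref{eqn:main} over the period $2\pi$. Its eigenvalues are the {\em multipliers}. The Lagrange solution is called {\em linearly stable} if $\mathbf M$ is diagonalizable and all multipliers lie on the unit circle.

For $e=0$, stability holds exactly when $\beta<1$, as shown by Gascheau and Routh \cite{Gascheau,Routh}. For $e>0$, the stability diagram has been computed numerically by Danby \cite{Danby}, Roberts \cite{Roberts}, and Mart\'inez, Sam\`a and Sim\'o \cite{MSS}, among others. The main rigorous result valid for all $e$ is due to Hu, Long and Sun \cite{HLS}. Using Maslov-type indices, they found three curves
\[
0<\beta_s(e)\leq\beta_m(e)\leq\beta_k(e)<9
\]
across which the type of $\mathbf M$ can change. The first two are the loci where $-1$ is a multiplier. The third is a continuous curve beyond which no multiplier lies on the unit circle. Estimates for these curves, and the limit $e\to1$, are treated in \cite{HO1,HOW,HO2}. To the best of our knowledge, the following questions have remained open.
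\begin{itemize}
\item[(Q1)] Can $\beta_s$ and $\beta_m$ meet for $e>0$?
\item[(Q2)] For which $e$ do $\beta_m$ and $\beta_k$ coincide? That is, for which $e$ is there a second interval of stability?
\item[(Q3)] Where exactly is $\beta_k$, and how smooth is it?
\item[(Q4)] In which part of the region $\beta>\beta_k$ are the multipliers real?
\end{itemize}
We answer all four.

\subsection{Multipliers on the unit circle}\label{sec:circle}

Our approach follows that of Bronski, Hur and Marangell \cite{BHM} to periodic waves of Hamiltonian PDEs. They use the symmetry of the characteristic polynomial to reduce it to a few real functions, the {\em Floquet discriminant}. The number of multipliers on the unit circle is then read off from the signs of explicit polynomials in these functions.

Since \eqref{eqn:main} is Hamiltonian,
\[
\det(\mathbf M-\mu\mathbf I)=\mu^4-f\mu^3+g\mu^2-f\mu+1,
\]
and the Floquet discriminant is $(f,g)\in\mathbb R^2$. This is the situation of \cite[Section~3.2]{BHM}; see also \cite{BR}, and \cite{Broucke} in celestial mechanics. The quantity $\omega=\mu+1/\mu$ solves
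\begin{equation}\label{eqn:omega}
\omega^2-f\omega+g-2=0 .
\end{equation}
A root $\omega\in(-2,2)$ gives a conjugate pair of multipliers on the unit circle. A root $\omega>2$ or $\omega<-2$ gives a positive or a negative pair off the circle. Nonreal roots give four nonreal multipliers off the circle. The type of $\mathbf M$ can therefore change only where one of
\[
\Delta:=f^2-4g+8,\qquad 2+2f+g,\qquad 2-2f+g
\]
vanishes. In \cite{BHM} such quantities are evaluated numerically. For \eqref{eqn:main} we shall determine their signs for all parameter values.

The roots of \eqref{eqn:omega} can be separated by means of a splitting discovered by Tschauner \cite{Tschauner}; see also \cite{Meire}. We state it in a convenient form and verify it. For $0\leq\beta<9$, let
\begin{equation}\label{def:abc}
a=3\gamma-\frac{e^2}{\gamma},\qquad b=3\gamma+\frac{e^2}{\gamma},\qquad c^2=a^2-8(1-e^2)=b^2-8-4e^2 .
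\end{equation}
The number $c$ is real or purely imaginary, and it is defined up to sign. Note that $b^2-a^2=12e^2$ and
\begin{equation}\label{def:betapm}
(9-\beta)c^2=(\beta-\beta_-)(\beta-\beta_+),\qquad
\beta_\pm(e):=5+e^2\pm2\sqrt{2(1-e^2)(2+e^2)} .
\end{equation}
For $0<e<1$ we have $0<\beta_-<\beta_+<9$. Consider the trace-free system
\begin{equation}\label{eqn:UV}
\begin{pmatrix}U\\V\end{pmatrix}'=\frac1{4W}
\begin{pmatrix} b\sin\theta & 2W-c-a\cos\theta\\ -2W+c-a\cos\theta & -b\sin\theta\end{pmatrix}
\begin{pmatrix}U\\V\end{pmatrix}=:\mathbf A(\theta)\begin{pmatrix}U\\V\end{pmatrix}.
\end{equation}
Let $\mathbf N(c)$ be its monodromy matrix, and put $t(c)=-\tr\mathbf N(c)$.

\begin{lemma}[Tschauner's splitting]\label{lem:split}
The formula
\begin{equation}\label{eqn:gauge}
x\pm iy=W^{1/2}\exp(\mp i\theta/2)\,(U\pm iV)
\end{equation}
maps the solutions of \eqref{eqn:UV} onto a two-dimensional space $E_c$ of complex solutions of \eqref{eqn:main}, on which $\mathbf M$ acts as $-\mathbf N(c)$. If $c\neq0$ then $E_c$ and $E_{-c}$ are complementary. In all cases, the roots of \eqref{eqn:omega} are $t(c)$ and $t(-c)$.
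\end{lemma}

\begin{proof}
Let $z=x+iy$ and $\tilde z=x-iy$. For any expression, let a tilde denote the result of replacing $i$ by $-i$ with $c$ held fixed. Then \eqref{eqn:main} consists of $W(z''+2iz')=\frac32(z+\gamma\tilde z)$ and its tilde. Likewise, \eqref{eqn:UV} consists of
\begin{equation}\label{eqn:z}
Wz'=Az+B\tilde z,\qquad A=\frac{W'}2-i\Big(W-\frac c4\Big),\qquad B=-\frac i4\Big(3\gamma-\frac{e^2}{\gamma}\exp(-2i\theta)\Big),
\end{equation}
and its tilde. Differentiating \eqref{eqn:z} and using $A+\tilde A=W'$, we obtain
\[
W^2(z''+2iz')=\big((A-W'+2iW)A+WA'+B\tilde B\big)z+W(B'+2iB)\tilde z .
\]
Here $B'+2iB=\frac32\gamma$. Moreover
\[
W''=1-W,\qquad (W')^2=e^2-(W-1)^2,\qquad 16B\tilde B=b^2-12(W-1)^2 .
\]
Hence the coefficient of $z$ equals $\frac32W+\frac1{16}(b^2-c^2-8-4e^2)=\frac32W$, and \eqref{eqn:main} holds.

The factor in \eqref{eqn:gauge} changes sign over one period, so $\mathbf M$ acts on $E_c$ as $-\mathbf N(c)$. An element of $E_c\cap E_{-c}$ satisfies $cz=c\tilde z=0$, by \eqref{eqn:z}. Since $\det\mathbf N(\pm c)=1$, the last assertion follows for $c\neq0$, and for $c=0$ by continuity.
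\end{proof}

\subsection{Collisions of the multipliers}\label{sec:collision}

Lemma~\ref{lem:split} shows that $\Delta=(t(c)-t(-c))^2$ vanishes when $c=0$. This is how the curve $\beta=\beta_-(e)$ arises in \cite{Tschauner,Meire}. The splitting does not say whether $t(c)=t(-c)$ can occur elsewhere. Such a coincidence would produce an extra fixed vector of $\mathbf M$ in the exterior square of the solution space. Our main new tool is a positivity argument which rules this out.

\begin{lemma}[Fixed bivectors]\label{lem:wedge}
Let $0<\beta<9$ and $0\leq e<1$. The space of vectors in $\Lambda^2\mathbb C^4$ fixed by $\Lambda^2\mathbf M$ has dimension at most two.
\end{lemma}

\begin{proof}
For two solutions $(x_1,y_1)$ and $(x_2,y_2)$ of \eqref{eqn:main}, write $[x,y']=x_1y_2'-x_2y_1'$, and so on. Extend this notation linearly to bivectors. Let
\begin{gather*}
d=[x,y],\qquad k=[x,x']-[y,y'],\qquad h=[x,y']-[x',y],\\
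\ell=[x',y'],\qquad \sigma=[x,x']+[y,y']-2[x,y].
\end{gather*}
The six functions $d,d',k,h,\ell,\sigma$ determine the bivector, and they are periodic if it is fixed. By \eqref{eqn:main}, $\sigma'=0$ and
\begin{equation}\label{eqn:wedge}
k'=2h,\qquad h'=-2k-\frac{3\gamma d}W,\qquad d''=2\ell-2\sigma-4d+\frac{3d}W,\qquad \ell'=\frac{3(d'+\gamma h)}{2W}.
\end{equation}
Put $\phi=d/W$. Eliminating $h$ and $\ell$ gives
\begin{equation}\label{eqn:phi}
k''+4k=-6\gamma\phi,\qquad W(d'''+4d')=3d'+3W\phi'+\tfrac32\gamma k' .
\end{equation}
Let $\phi_n,d_n,k_n$ denote Fourier coefficients. It suffices to show that a fixed bivector with $\sigma=0$ and $\phi_0=0$ vanishes.

The first equation in \eqref{eqn:phi} yields $\phi_2=0$, because $\gamma\neq0$, and $k_n=6\gamma\phi_n/(n^2-4)$ for $n\neq\pm2$. Take the inner product of the second equation with $\phi^+=\sum_{n\geq1}\phi_n\exp(in\theta)$. The function $W\phi^+$ has no negative modes. Since $\phi_0=0$, its $n$-th coefficient is $d_n$ for every $n\geq1$. Consequently,
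\[
\sum_{n\geq1}\Big(n(n^2-4)|d_n|^2+6n\operatorname{Re}(d_n\overline{\phi_n})\Big)
+9\gamma^2\sum_{n\geq1,\ n\neq2}\frac{n|\phi_n|^2}{n^2-4}=0 .
\]
We have $d_1=\phi_1$, so the terms with $n=1$ add up to $3(1-\gamma^2)|\phi_1|^2$. The terms with $n=2$ vanish. For the remaining ones,
\[
\sum_{n\geq3}n\operatorname{Re}(d_n\overline{\phi_n})
=\sum_{n\geq3}\Big(n|\phi_n|^2+\frac e2(2n+1)\operatorname{Re}(\phi_n\overline{\phi_{n+1}})\Big)
\geq(1-e)\sum_{n\geq3}n|\phi_n|^2 ,
\]
and all other terms with $n\geq3$ are nonnegative. Since $\gamma<1$ and $e<1$, we conclude that $\phi_n=0$ for $n\geq1$.

The same argument applies to the complex conjugate bivector, so $\phi=0$ and $d=0$. Now \eqref{eqn:phi} gives $k'=0$ and $k''+4k=0$, whence $k=0$. Finally, \eqref{eqn:wedge} gives $h=\ell=0$.
\end{proof}

\subsection{Main results}\label{sec:results}

The first result determines the sign of $\Delta$ in closed form.

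\begin{theorem}[Collisions of the multipliers]\label{thm:collision}
Let $0<\beta<9$ and $0\leq e<1$. Then $\Delta$ has the same sign as $(\beta-\beta_-(e))(\beta-\beta_+(e))$. In particular, it vanishes if and only if $\beta=\beta_\pm(e)$. At these points $\mathbf M$ is not diagonalizable.
\end{theorem}

\begin{proof}
Let $c\neq0$. The lines $\Lambda^2E_c$ and $\Lambda^2E_{-c}$ are fixed pointwise by $\Lambda^2\mathbf M$. If $t(c)=t(-c)$, then $\mathbf M$ has an eigenvector in $E_c$ and an eigenvector in $E_{-c}$ with reciprocal multipliers. Their exterior product is a third independent fixed vector, contrary to Lemma~\ref{lem:wedge}. Therefore
\begin{equation}\label{eqn:distinct}
t(c)\neq t(-c)\qquad\text{whenever } c\neq0 .
\end{equation}
If $c$ is real then $t(\pm c)$ are real, and $\Delta>0$. If $c$ is purely imaginary then $t(-c)=\overline{t(c)}$, and $\Delta<0$. In view of \eqref{def:betapm}, this proves the assertion about the sign.

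If $c=0$, the multipliers have the form $\mu,\mu,1/\mu,1/\mu$. Were $\mathbf M$ diagonalizable, the fixed space of $\Lambda^2\mathbf M$ would have dimension at least four.
\end{proof}

The second result describes the entire diagram. Its proof occupies Sections~\ref{sec:small}--\ref{sec:proof}.

\begin{theorem}[The stability diagram]\label{thm:diagram}
There exist real analytic functions $\beta_s,\beta_m$ on $[0,1)$, with $\beta_s(0)=\beta_m(0)=\frac34$, and a number $e_*\in(0,1/\sqrt2)$, such that
\[
0<\beta_s(e)<\beta_m(e)\leq\beta_-(e)\qquad\text{for } 0<e<1,
\]
and $\beta_m(e)=\beta_-(e)$ if and only if $e=e_*$. For $0<e<1$, the multipliers are as follows.
\begin{itemize}
\item If $0<\beta<\beta_s$, they are distinct and lie on the unit circle.
\item If $\beta_s<\beta<\beta_m$, two are nonreal and lie on the unit circle, and two are negative and lie off it.
\item If $\beta_m<\beta<\beta_-$ and $e<e_*$, they are distinct and lie on the unit circle.
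\item If $\beta_m<\beta<\beta_-$ and $e>e_*$, they are distinct, negative, and off the unit circle.
\item If $\beta_-<\beta<\beta_+$, they are nonreal and off the unit circle.
\item If $\beta_+\leq\beta\leq9$, they are positive and off the unit circle. They are distinct except at the two endpoints.
\end{itemize}
Moreover, $-1$ is a multiplier exactly when $\beta=\beta_s$ or $\beta=\beta_m$. The matrix $\mathbf M$ is not diagonalizable at $\beta=\beta_s,\beta_m,\beta_\pm$.
\end{theorem}

Theorem~\ref{thm:diagram} answers (Q1) and (Q4). The answers to (Q2) and (Q3) are contained in the following corollary. As in \cite{HLS}, $\beta_k(e)$ is the largest $\beta$ for which some multiplier lies on the unit circle.

\begin{corollary}[The stability region and the hyperbolic boundary]\label{cor:stab}
For $0<e<1$, the Lagrange solution is linearly stable if and only if
\[
\beta<\beta_s(e),\qquad\text{or}\qquad e<e_*\ \text{ and }\ \beta_m(e)<\beta<\beta_-(e).
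\]
Furthermore,
\[
\beta_k(e)=\begin{cases}5+e^2-2\sqrt{2(1-e^2)(2+e^2)},& 0<e\leq e_*,\\ \beta_m(e),& e_*\leq e<1.\end{cases}
\]
The function $\beta_k$ is real analytic away from $e_*$. At $e_*$ it is of class $C^1$ but not of class $C^2$.
\end{corollary}

\begin{remark*}
We do not obtain closed formulas for $\beta_s$, $\beta_m$ or $e_*$. Each is characterized below through the unique root of a scalar equation. Numerical computations going back to \cite{Danby} give $e_*\approx0.314$; we make no use of this value. Nonlinear stability is not addressed here.
\end{remark*}

\section{The range $\beta\leq\beta_-$}\label{sec:small}

In this range $c$ is real, and we take it as the parameter. Let $c_0=1+e^2$. For $|c|\leq c_0$, put
\begin{equation}\label{eqn:param}
a=\sqrt{c^2+8-8e^2},\qquad b=\sqrt{c^2+8+4e^2},\qquad \gamma=\frac{a+b}6,\qquad \beta(c,e)=9-\frac{(a+b)^2}4 .
\end{equation}
These satisfy \eqref{def:abc}. The function $\beta(c,e)$ is analytic and even in $c$. It decreases strictly from $\beta_-(e)$ to $0$ as $|c|$ increases from $0$ to $c_0$. Both roots of \eqref{eqn:omega} are thus values of a single function $t$ on $[-c_0,c_0]$.

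\subsection{Rotation angles}\label{sec:angles}

For a real solution of \eqref{eqn:UV}, let
\[
P=U^2+V^2,\qquad D=U^2-V^2,\qquad F=2UV,
\]
so that $P^2=D^2+F^2$. The angular velocity of $(U,V)$ is $H/P$, where
\begin{equation}\label{def:H}
H=UV'-VU'=\frac{(c-2W)P-aD\cos\theta-bF\sin\theta}{4W}.
\end{equation}
Below, $\partial_cH$, $\partial_eH$ and $\partial_\theta H$ denote derivatives of the coefficients of this quadratic form, with $a$ and $b$ given by \eqref{eqn:param}.

Let $\psi_1(c,e)$ and $\psi_2(c,e)$ be the signed angles swept over $0\leq\theta\leq\pi$ by the solutions starting from $(1,0)$ and $(0,1)$, respectively. The fundamental matrix at $\theta=\pi$ is
\[
\boldsymbol\Phi=\begin{pmatrix}R_1\cos\psi_1&-R_2\sin\psi_2\\ R_1\sin\psi_1&R_2\cos\psi_2\end{pmatrix},\qquad R_1,R_2>0 .
\]
The Wronskian equals $1$ for all $\theta$, and hence $|\psi_1-\psi_2|<\pi/2$.

The system \eqref{eqn:UV} is invariant under $(\theta,U,V)\mapsto(-\theta,U,-V)$. Therefore $\mathbf N=\mathbf S\boldsymbol\Phi^{-1}\mathbf S\boldsymbol\Phi$, where $\mathbf S=\operatorname{diag}(1,-1)$. This can be written as
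\begin{equation}\label{eqn:N}
\mathbf N+\mathbf I=2\begin{pmatrix}R_2\cos\psi_2&0\\0&R_1\cos\psi_1\end{pmatrix}\boldsymbol\Phi,\qquad
\mathbf N-\mathbf I=2\begin{pmatrix}0&-R_2\sin\psi_2\\R_1\sin\psi_1&0\end{pmatrix}\boldsymbol\Phi .
\end{equation}
Taking determinants,
\begin{equation}\label{eqn:t}
2-t=4R_1R_2\cos\psi_1\cos\psi_2,\qquad 2+t=4R_1R_2\sin\psi_1\sin\psi_2 .
\end{equation}

For $\partial=\partial_c$ or $\partial_e$, we have $(U\partial V-V\partial U)'=\partial H$, because $\mathbf A$ is trace-free. It follows that
\begin{equation}\label{eqn:dpsi}
R_j^2\,\partial\psi_j=\int_0^\pi\partial H\,d\theta,
\end{equation}
where the integrand is evaluated on the $j$-th solution. Since $|c|<a\leq b$,
\[
4W\partial_cH=P-\frac caD\cos\theta-\frac cbF\sin\theta>0 .
\]
We conclude that
\begin{equation}\label{eqn:mono}
\partial_c\psi_1>0\quad\text{and}\quad\partial_c\psi_2>0 .
\end{equation}

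When $e=0$, equation \eqref{eqn:z} reads
\begin{equation}\label{eqn:circular}
x'=\tfrac14(4-c-3\gamma)y,\qquad y'=-\tfrac14(4-c+3\gamma)x,
\end{equation}
and so $t(c)=2\cos(\pi\sqrt{2-2c})$.

\begin{lemma}[The Kepler limit]\label{lem:kepler}
For $0\leq e<1$,
\[
\psi_1(-c_0,e)=\psi_2(-c_0,e)=-\frac\pi2,\qquad 0<\psi_1(c_0,e)<\frac\pi2=\psi_2(c_0,e).
\]
\end{lemma}

\begin{proof}
At $c=\pm c_0$ we have $\gamma=1$. Then \eqref{eqn:main} has the classical solutions
\begin{gather*}
(0,\,1),\qquad (W\sin\theta,\,(1+W)\cos\theta),\qquad (W\cos\theta,\,-(1+W)\sin\theta),\\
(2-3eWK\sin\theta,\,-3W^2K),\qquad\text{where } K=\int_0^\theta W^{-2}.
\end{gather*}
The periodic solutions therefore form a space of dimension exactly three. By Lemma~\ref{lem:split} and \eqref{eqn:N}, exactly three of the four numbers $\cos\psi_j(\pm c_0,e)$ vanish. The nonzero one stays nonzero for nearby $e$, so it is the same one for all $e\in[0,1)$. The other three angles are then independent of $e$.

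For $e=0$, use \eqref{eqn:circular} and note that the angle of $(U,V)$ is that of $(x,y)$ plus $\theta/2$. At $c=-1$, both angles equal $-\pi/2$. At $c=1$, we find $\psi_2=\pi/2$ and $\psi_1=\pi/2-\arctan(3\pi/2)$. Hence $|\psi_1(c_0,e)|<\pi/2$ for all $e$. Its positivity follows from $|\psi_1-\psi_2|<\pi/2$.
\end{proof}

By \eqref{eqn:mono} and Lemma~\ref{lem:kepler}, both angles lie in $(-\pi/2,\pi/2)$ for $|c|<c_0$. Each $\psi_j(\cdot,e)$ has a unique zero $c_j(e)\in(-c_0,c_0)$, and this zero is analytic in $e$. From \eqref{eqn:t} we obtain, for $|c|<c_0$,
\begin{equation}\label{eqn:bands}
\begin{cases}
t(c)<-2&\text{if $c$ lies strictly between $c_1$ and $c_2$},\\
t(c)=-2&\text{if $c=c_1$ or $c=c_2$},\\
-2<t(c)<2&\text{otherwise}.
\end{cases}
\end{equation}
In particular, $c_1(0)=c_2(0)=\frac12$.

\subsection{Period doubling}\label{sec:doubling}

The two period-doubling curves could meet in two ways, namely through $c_1=c_2$ or through $c_1=-c_2$. The first is a coexistence problem, of the kind familiar from Hill's equation \cite{MW}. We exclude it by continuing \eqref{eqn:UV} into the complex domain.

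\begin{lemma}[No coexistence]\label{lem:coexist}
If $0<e<1$ then $\mathbf N(c)\neq\mathbf I$. Consequently, $c_1(e)\neq c_2(e)$.
\end{lemma}

\begin{proof}
In the variable $\zeta=\exp(i\theta)$, the coefficient matrix of \eqref{eqn:UV} is the rational function $\mathbf A/(i\zeta)$. It has two simple poles in the closed unit disk, at $\zeta=0$ and at the zero $\zeta_1=(\sqrt{1-e^2}-1)/e$ of $W$. Both residues are trace-free, and
\[
\det\mathbf A=\frac{(2W-c)^2-b^2+12(W-1)^2}{16W^2}.
\]
As $\zeta\to0$ we have $W\to\infty$ and $\det\mathbf A\to1$. The residue at $0$ thus has eigenvalues $\pm1$. At $\zeta_1$ the numerator equals $4(1-e^2)$, while $(W')^2=e^2-1$. The residue at $\zeta_1$ thus has determinant $-\frac14$ and eigenvalues $\pm\frac12$.

At a simple pole with residue $\mathbf R$, the local monodromy has the same eigenvalues as $\exp(2\pi i\mathbf R)$, as one sees by shrinking the loop. Hence $\mathbf N$ is the product of a matrix whose only eigenvalue is $1$ and a matrix whose only eigenvalue is $-1$. Such a product cannot be $\mathbf I$. If $c_1=c_2$, however, \eqref{eqn:N} would give $\mathbf N(c_1)=\mathbf I$.
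\end{proof}

The second possibility is excluded by Theorem~\ref{thm:collision}.

\begin{lemma}[Ordering]\label{lem:order}
For $0<e<1$ we have $|c_1(e)|<c_2(e)$. Moreover, $c_1(1/\sqrt2)<0$.
\end{lemma}

\begin{proof}
We begin with the second assertion. Let $e=1/\sqrt2$ and $c=0$, so that $a=2$ and $b=\sqrt{10}$. We compare the flow with the moving vector $(U,V)=(1,-\sin\theta)$, for which $UV'-VU'=-\cos\theta$. Write $C=\cos\theta$. Evaluating the right side of \eqref{def:H} on this vector gives
\[
4W(H+C)=2\sqrt2\,C^2+(2-\sqrt2)C-2+(1-C^2)\big(2\sqrt{10}-2+(2-\sqrt2)C\big).
\]
The last bracket exceeds $2\sqrt2$, so this expression is at least $3\sqrt2-4>0$. Solutions therefore cross the moving direction only counterclockwise. That direction is $(1,0)$ at both $\theta=0$ and $\theta=\pi$, and it sweeps a total angle of zero. Hence $\psi_1(0,1/\sqrt2)>0$, which means $c_1(1/\sqrt2)<0$.

Next, by \eqref{eqn:distinct}, $t(c)-t(-c)$ does not vanish on the connected set $\{0<c<1+e^2,\ 0\leq e<1\}$. It is negative at $(c,e)=(\frac12,0)$. Thus
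\begin{equation}\label{eqn:order}
t(c)<t(-c)\qquad\text{for } 0<c<c_0 .
\end{equation}
Let $0<e<1$, and put $l=\min(c_1,c_2)$ and $r=\max(c_1,c_2)$. By Lemma~\ref{lem:coexist}, $l<r$. If $l<0$, then \eqref{eqn:order} gives $t(-l)<t(l)=-2$, so $-l<r$ by \eqref{eqn:bands}. In all cases, then, $|l|<r$.

At $e=1/\sqrt2$ we must have $l=c_1$, because $c_1<0<r$. Since $c_1\neq c_2$ on $(0,1)$, the same holds for every $e\in(0,1)$.
\end{proof}

\section{The critical eccentricity}\label{sec:critical}

We know that $c_1(0)>0>c_1(1/\sqrt2)$. It remains to show that $c_1$ vanishes only once. The coefficients of $H$ are not monotone in $e$. On the curve $c=0$, however, several moments of the solution can be computed exactly, and these suffice.

\begin{lemma}[Transversality]\label{lem:trans}
If $0<e<1$ and $c_1(e)=0$, then $\frac{dc_1}{de}(e)<0$. Consequently, $c_1$ has exactly one zero $e_*$ in $[0,1)$. It is simple, and $0<e_*<1/\sqrt2$.
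\end{lemma}

\begin{proof}
By \eqref{eqn:mono}, we must show that $\partial_e\psi_1(0,e)>0$ whenever $\psi_1(0,e)=0$. Take $c=0$ and the solution starting from $(1,0)$. Then $F(0)=F(\pi)=0$. Write
\[
C=\cos\theta,\qquad S=\sin\theta,\qquad m=2b-a,
\]
and note that
\[
a^2=8(1-e^2),\qquad b^2=8+4e^2,\qquad a^2+2b^2=24,\qquad b^2-a^2=12e^2 .
\]
By \eqref{eqn:UV},
\begin{equation}\label{eqn:PDF}
P'=\frac{bSD-aCF}{2W},\qquad D'=F+\frac{bSP}{2W},\qquad F'=-D-\frac{aCP}{2W}.
\end{equation}

We first simplify the integral in \eqref{eqn:dpsi}. Along solutions $H'=\partial_\theta H$, and $(S/W)'=(C+e)/W^2$. Therefore
\begin{align*}
4(1-e^2)\partial_eH&=\frac{aC(C+e)}{W^2}D+(1-e^2)\Big(\frac{bC}{W^2}-\frac{4e}{bW}\Big)SF,\\
4(SH)'&=-2CP-a\Big(\frac{C(C+e)}{W^2}-\frac{S^2}W\Big)D-b\Big(\frac{C+e}{W^2}+\frac CW\Big)SF .
\end{align*}
The sum of the right sides is $-2CP+aS^2D/W-(bC+12e/b)SF/W$. Multiplying by $b$ and subtracting $2a(SP)'$, we arrive at
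\[
4b(1-e^2)\partial_eH+(4bSH-2aSP)'=-2(a+b)CP-12eSF .
\]
Thus $\partial_e\psi_1$ has the sign of
\begin{equation}\label{def:I}
I:=-(a+b)\int_0^\pi CP\,d\theta-6e\int_0^\pi SF\,d\theta .
\end{equation}

Two further identities follow from \eqref{eqn:PDF}:
\begin{align*}
(SD+CF)'&=(bS^2-aC^2)\frac{P}{2W},\\
\Big(6WSP+mSCD+\big(m+(2a-b)S^2\big)F\Big)'&=\Big(\frac{m^2}4C+6e(3C^2-1)\Big)\frac PW .
\end{align*}
In the second one, the terms in $D$ and $F$ cancel, and we used $m^2=4(10+2e^2-ab)$. Both differentiated expressions vanish at $\theta=0$ and $\theta=\pi$.

Rescale the solution so that $P\,d\theta/W$ is a probability measure on $[0,\pi]$, and let $\langle\cdot\rangle$ denote the corresponding mean. Integrating the two identities gives
\[
\langle S^2\rangle=\frac a{a+b},\qquad \langle C^2\rangle=\frac b{a+b},\qquad \langle C\rangle=-\frac{24e}{m(a+b)} .
\]
It follows that
\[
\int_0^\pi CP\,d\theta=\langle CW\rangle=-\frac{ea}m,\qquad
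\langle W^2\rangle=1+e\langle C\rangle+e\langle CW\rangle=\frac{a(1-e^2)}m=\frac{a^3}{8m}.
\]
Since $|F|\leq P$, the Cauchy--Schwarz inequality yields
\[
\Big|\int_0^\pi SF\,d\theta\Big|\leq\langle SW\rangle\leq\sqrt{\langle S^2\rangle\langle W^2\rangle}=\frac{a^2}{\sqrt{8m(a+b)}} .
\]
Substituting into \eqref{def:I},
\[
I\geq ea\Big(\frac{a+b}m-\frac{6a}{\sqrt{8m(a+b)}}\Big).
\]
The right side is positive provided that $2(a+b)^3>9a^2(2b-a)$. With $u=b/a>0$, this inequality reads $2u^3+6(u-1)^2+5>0$, which is true.

Every zero of $c_1$ is therefore a simple downward crossing. There can be at most one such zero, and Lemma~\ref{lem:order} provides one in $(0,1/\sqrt2)$.
\end{proof}

\section{The range $\beta\geq\beta_+$}\label{sec:large}

\begin{lemma}[Positive multipliers]\label{lem:positive}
If $0<e<1$ and $\beta_+(e)\leq\beta\leq9$, then both roots of \eqref{eqn:omega} exceed $2$.
\end{lemma}

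\begin{proof}
We use the fact that a $2\times2$ matrix with positive entries and determinant $1$ has trace greater than $2$.

Let $\beta<9$. Then $c$ is real, and $|a|>|c|$ by \eqref{def:abc}. We claim that $a<0$. Otherwise the formulas \eqref{eqn:param} would hold, and they imply $\beta\leq\beta_-$.

Put $Z=\exp(i\theta/2)(U+iV)$. By \eqref{eqn:gauge}, $Z$ differs from $x+iy$ by a periodic factor. It therefore solves a trace-free periodic system in the plane whose monodromy matrix has trace $t(c)$. By \eqref{def:H}, its argument $\chi$ satisfies
\[
4W\chi'=c-3\gamma\cos(2\chi-2\theta)+\frac{e^2}\gamma\cos(2\chi).
\]
At $\chi=0$ the right side is at least $c-a>0$. At $\chi=\pi/2$ it is at most $c+a<0$. The flow thus carries the nonzero vectors of the closed first quadrant into its interior. Hence the monodromy matrix has positive entries, and $t(c)>2$ for either sign of $c$.

Let $\beta=9$, so that $\gamma=0$. The function $w=\exp(i\theta)(x+iy)/W$ solves the real equation $(W^2w')'=\frac12Ww$, and $\mathbf M$ is conjugate to two copies of its monodromy matrix. In the variables $(w,W^2w')$, that matrix has positive entries and determinant $1$.
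\end{proof}

\section{The stability diagram}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:diagram}]
With $\beta(c,e)$ as in \eqref{eqn:param}, define
\[
\beta_s(e)=\beta(c_2(e),e),\qquad \beta_m(e)=\beta(c_1(e),e).
\]
These functions are analytic, and they equal $\frac34$ at $e=0$. Let $0<e<1$. Lemma~\ref{lem:order} gives $|c_1|<c_2<c_0$, and hence $0<\beta_s<\beta_m\leq\beta_-$. The last inequality is an equality exactly when $c_1=0$. By Lemma~\ref{lem:trans}, this happens exactly when $e=e_*$. Moreover, $c_1>0$ for $e<e_*$ and $c_1<0$ for $e>e_*$.

For $0<\beta<\beta_-$, write $\beta=\beta(c,e)$ with $0<c<c_0$. The roots $t(\pm c)$ of \eqref{eqn:omega} are distinct by \eqref{eqn:distinct}, and \eqref{eqn:bands} locates them.
\begin{itemize}
\item If $\beta<\beta_s$, then $c>c_2$ and $-c<c_1$. Both roots lie in $(-2,2)$.
\item If $\beta_s<\beta<\beta_m$, then $|c_1|<c<c_2$. Hence $t(c)<-2<t(-c)<2$.
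\item If $\beta_m<\beta<\beta_-$, then $c<|c_1|$. Both roots lie in $(-2,2)$ if $c_1>0$, and both lie below $-2$ if $c_1<0$.
\end{itemize}
For $\beta_-<\beta<\beta_+$, the roots are nonreal by Theorem~\ref{thm:collision}. For $\beta_+\leq\beta\leq9$, they exceed $2$ by Lemma~\ref{lem:positive}. They coincide at the two endpoints and, by Theorem~\ref{thm:collision}, nowhere in between.

By \eqref{eqn:bands}, $-1$ is a multiplier exactly when $\beta=\beta_s$ or $\beta=\beta_m$. There, $\mathbf M$ acts on $E_{c_2}$ or $E_{c_1}$ with determinant $1$ and trace $-2$. By Lemma~\ref{lem:coexist} it does not act as $-\mathbf I$, so it is not diagonalizable. The case $\beta=\beta_\pm$ is contained in Theorem~\ref{thm:collision}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:stab}]
The stability criterion is immediate from Theorem~\ref{thm:diagram}. No multiplier lies on the unit circle for $\beta>\beta_-$. At $\beta=\beta_-$, equation \eqref{eqn:omega} has the double root $t(0)$. By \eqref{eqn:bands}, this root lies in $[-2,2)$ for $e\leq e_*$ and below $-2$ for $e>e_*$. Together with Theorem~\ref{thm:diagram}, this gives the formula for $\beta_k$.

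Finally, \eqref{eqn:param} shows that
\[
\beta(c,e)=\beta_-(e)-\kappa(e)c^2+O(c^4)\qquad\text{with } \kappa(e)>0 .
\]
Since $e_*$ is a simple zero of $c_1$, the function $\beta_-(e)-\beta_m(e)$ vanishes at $e_*$ to order exactly two. Hence the first derivative of $\beta_k$ is continuous at $e_*$, while the second derivative has a jump.
\end{proof}

\end{document}
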